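\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,booktabs,mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\pup}{p_{\mathrm{up}}}
\newcommand{\pdown}{p_{\mathrm{down}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
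\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}

\title{Localized Tests for Efficient Sequential Prediction\\ with Adversarial Injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the injection model of Goel, Hanneke, Moran and Shetty (2023), an adaptive adversary inserts any number of points into a stream drawn from a known distribution, and the learner may abstain on the inserted points for free. Every VC class is learnable in this model, but the known algorithm is inefficient and needs noise-free labels. We characterize when efficient agnostic learning is possible: up to polynomial overhead, it is \emph{equivalent} to testable agnostic learning, a batch problem with no adaptivity. This yields the first efficient agnostic algorithms in the model for halfspaces, polynomial threshold functions and constant-depth circuits.

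Our method turns a test for whole samples, akin to localized discrepancy testing (Chandrasekaran et al., 2024), into a test for single points. It also gives the first oracle-efficient learner for every class of VC dimension $v$. This learner makes $O(v\log^2T)$ errors in $T$ rounds, where the previous bound, with unlimited computation, was $O(v^2\log T)$. An inefficient variant attains the optimal rate $\Theta(v\log(T/v))$.
\end{abstract}

\section{Introduction}

A deployed classifier receives its inputs one at a time. Some come from the population it was built for, and others are crafted by someone who has watched its earlier answers. If every input must be classified, such an adversary can force constant error even on one-dimensional thresholds. It is natural to let the classifier decline suspicious inputs, as long as it rarely declines ordinary ones.

Goel, Hanneke, Moran and Shetty \cite{GHMS23} formalized this as \emph{sequential prediction with adversarial injections}. In each round the adversary either lets a point be drawn from a distribution $\D$ or injects a point of its choice, and the learner is not told which happened. A wrong prediction always counts as an error. An abstention counts only if the point came from $\D$. When $\D$ is known and the labels are noise-free, they showed that any class of VC dimension $v$ can be learned with $O(v^2\log T)$ errors.

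Their algorithm computes the probability that up to $v$ random points are shattered by the concepts consistent with the past. A direct implementation takes time exponential in $v$, even with an oracle for empirical risk minimization (ERM). Later work has concentrated on the statistical price of not knowing $\D$ \cite{EG26,YB26,BEG26}. To our knowledge, the computational problem has remained open:

\begin{center}\emph{Which classes can be learned efficiently under adaptive injections?}\end{center}

There is reason for pessimism. Adaptive online learning is computationally harder than batch learning, both under cryptographic assumptions \cite{Blu94} and relative to an ERM oracle \cite{HK16}. We show that in the injection model the right batch problem captures the complexity exactly. Throughout, the learner's only access to $\D$ is through unlabeled samples.

\subsection{Our Contributions}

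\paragraph{Equivalence with Testable Learning.}
In testable learning \cite{RV23}, a batch learner either rejects its sample or returns a near-optimal hypothesis, and it must accept when the marginal is $\D$. Theorem~\ref{thm:equiv} converts any such learner into an agnostic learner for adaptive injections, and conversely. Both reductions are black-box and have polynomial overhead. In particular, every class with low-degree $L_1$-sandwiching polynomials is efficiently learnable under injections (Table~\ref{table}).

\paragraph{Oracle-Efficient Learners for All VC Classes.}
With $O(\log T)$ ERM calls per round we obtain $O(v\log^2T)$ mistakes and $O(v\log T)$ abstentions on clean points (Theorem~\ref{thm:realizable}). With arbitrary labels, two calls per round give $O(\sqrt{vT})$ excess mistakes and abstentions, which is optimal (Theorem~\ref{thm:agnostic}).

\paragraph{Optimal Error Guarantees.}
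With unlimited computation, the optimal error in the noise-free case is $\Theta(v\log(T/v))$ (Theorem~\ref{thm:optimal}). Thus injections cost only a constant factor in the worst case over classes, and the quadratic dependence on $v$ in \cite{GHMS23} is unnecessary.

\subsection{Our Techniques}

Our approach resembles an idea that Chandrasekaran, Klivans, Kontonis, Stavropoulos and Vasilyan \cite{CKK24} developed for batch learning with distribution shift. To trust a classifier on new data, one does not need to compare the old and new data on all pairs of concepts. It suffices to compare the one classifier in use with the concepts that might be the truth. For finite samples, their notion reads as follows.

\begin{definition}[Localized Discrepancy, after \cite{CKK24}]\label{def:disc}
For a reference classifier $\hat f$, a set $V$ of concepts and multisets $S,S'$ of points, let
\[
\disc_{\hat f,V}(S,S')=\max_{f\in V}\Big(\#\{x\in S':f(x)\ne\hat f(x)\}-\#\{x\in S:f(x)\neq\hat f(x)\}\Big).
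\]
\end{definition}

A test for this quantity accepts or rejects a whole sample. We must decide about one point, which is chosen by an adversary who knows our state. We therefore use a whole-sample test as a potential function, and we abstain when the current point would raise the potential much more than a sample from $\D$ would. A clean point rarely does so, because it is exchangeable with our own samples. We localize in two ways.

\paragraph{Localizing at the Predictions.}
The Chow matching tester of \cite{CKK24} looks at the low-degree correlations of the hypothesis in use. We run a tester on the \emph{residuals} between the labels and the learner's own forecasts. If the residuals pass as noise, no concept correlates with the labels better than it does with the forecasts. For classes with sandwiching polynomials this is Chow matching, but any testable learner can serve as the tester. See Section~\ref{sec:overview-equiv}.

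\paragraph{Localizing at the Version Space.}
The discrepancy between two clean samples of size $m$ over a whole VC class is about $\sqrt{vm}$. After $m$ clean rounds, the discrepancy localized to the concepts consistent with the past is only $O(v\log T)$. We arrange for each mistake to use up one unit of it. See Section~\ref{sec:overview-oracle}.

\subsection{Related Work}

\paragraph{Adversarial Injections.}
The closest work is \cite{GHMS23}. For unknown $\D$, Edelman and Goel \cite{EG26} proved an $\Omega(\sqrt T)$ lower bound already for $v=1$. Yu and Blanchard \cite{YB26} and Blanchard et al.\ \cite{BEG26} obtained trade-offs between mistakes and abstentions, for all VC classes against oblivious adversaries and for structured classes against adaptive ones. These results are incomparable with ours, since we sample from $\D$. Heinzler \cite{Hei25} studied thresholds with noisy labels.

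\paragraph{Testable Learning and Distribution Shift.}
Testable learning was introduced in \cite{RV23} and linked to sandwiching in \cite{GKK23}. Abstention on individual points appears in the batch model of PQ learning \cite{GKKM20}. Efficient algorithms for that model and for heavily contaminated data filter the sample with polynomials \cite{GSSV24,KSTV25,CGK26}. Those filters see the whole sample before deciding about any point.

\paragraph{Online Learning and Refutation.}
We borrow several tools. Replacing the future by randomly labeled samples is the random playout of \cite{RSS12}. Perturbing ERM with such samples is used in smoothed online learning \cite{HHSY22,BDGR22}, and Lemma~\ref{lem:ties} is in the spirit of the stability analysis of \cite{HHSY22}. Batch learners were extracted from refutation algorithms in \cite{Vad17,KL18}. Our potential argument follows Blackwell \cite{Bla56}, and our rank test is that of conformal prediction \cite{VGS05}. The fact that uncorrelated residuals together with calibration give low loss is from \cite{GHK23}. Section~\ref{sec:optimal} adapts weighted majority \cite{LW94}.

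\section{Preliminaries}

Let $\C\subseteq\{\pm1\}^\X$ be a concept class and $\D$ a distribution on $\X$. All algorithms may draw from $\D$ at unit cost. We make the usual measurability assumptions, which hold if $\C$ is countable. We write $z_+=\max(z,0)$ and $\sign(0)=1$. The distribution $P_0$ on $\X\times\{\pm1\}$ has $x\sim\D$ and an independent uniform label.

\begin{definition}[Injection Model]
In round $t=1,\dots,T$, the adversary secretly declares the round \emph{clean} or \emph{injected}. In a clean round $x_t$ is a fresh draw from $\D$. In an injected round the adversary chooses $x_t$. It then fixes a label $y_t\in\{\pm1\}$. These choices may depend on everything in earlier rounds, including the learner's coins. The learner sees $x_t$, outputs $\hat y_t\in\{\pm1,\bot\}$ using fresh coins, and then sees $y_t$. We measure
\begin{gather*}
M=\#\{t:\hat y_t=-y_t\},\qquad A=\#\{t\text{ clean}:\hat y_t=\bot\},\\
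\Reg=M-\min_{f\in\C}\#\{t:\hat y_t\ne\bot,\ f(x_t)\neq y_t\}.
\end{gather*}
The setting is \textbf{realizable} if some concept agrees with all the labels, and \textbf{agnostic} if the labels are unrestricted.
\end{definition}

In $\Reg$, the competitor is charged only in rounds where the learner predicts. A weaker benchmark is $\mathrm{OPT}=\min_{f\in\C}\#\{t:f(x_t)\ne y_t\}$, for which $M-\mathrm{OPT}\le\Reg$.

\begin{definition}[Testable Learning \cite{RV23}]
A \emph{tester-learner} with excess error $\eps$ receives i.i.d.\ examples from an arbitrary distribution $P$ on $\X\times\{\pm1\}$. Let $\opt=\inf_{f\in\C}\pr_P[f(x)\ne y]$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item (Soundness.) With probability at least $0.9$, it either rejects or outputs $h$ with $\pr_P[h(x)\ne y]\le\opt+\eps$.
\item (Completeness.) If $P$ has marginal $\D$, it accepts with probability at least $0.9$.
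\end{enumerate}
Its running time also bounds its sample size and the time to evaluate $h$.
\end{definition}

For $\X\subseteq\mathbb R^d$, the class has \textbf{sandwiching degree} $\ell$ at error $\gamma$ if each $f\in\C$ satisfies $\pdown\le f\le\pup$ on $\X$ for some polynomials of degree at most $\ell$ with $\E_\D[\pup-\pdown]\le\gamma$. An \textbf{ERM oracle} takes labeled examples with nonnegative integer weights and returns the least total weight misclassified by a concept in $\C$.

\begin{fact}[See {\cite[Section 8.3]{Ver18}}]\label{fact:vc}
Let $\C$ have VC dimension $v\geq1$. On any points $z_1,\dots,z_n$, it realizes at most $\sum_{i\le v}\binom ni\le(n+1)^v$ sign patterns. For independent uniform signs $\sigma_i$, we have $\E\max_{f\in\C}\sum_i\sigma_if(z_i)\le c\sqrt{vn}$, where $c\ge1$ is a universal constant.
\end{fact}

\section{Technical Overview}

\subsection{Testably Learnable Classes}\label{sec:overview-equiv}

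Our main result is proved in Section~\ref{sec:residual}.

\begin{theorem}[Equivalence with Testable Learning]\label{thm:equiv}
Let $\eps,\rho\in(0,1)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Suppose $\C$ has a tester-learner with excess error $\eps\rho/32$ and running time $R$. Then there is an agnostic learner in the injection model that takes time $R'=\poly(R,1/(\eps\rho))$ per round and, for every $T$ and every adversary, achieves
\[
\E[\Reg]\le\eps T+R'\qquad\text{and}\qquad\E[A]\le\rho T.
\]
\item Suppose that for some $T$, an agnostic learner with total running time $R$ achieves $\E[M-\mathrm{OPT}]\le\eps T$ and $\E[A]\le\eps T$ against every adversary. Then $\C$ has a tester-learner with excess error $8\eps$ and running time $\poly(R,1/\eps)$.
\end{enumerate}
\end{theorem}

The learner in part (a) never uses the label of a point on which it abstains. Part (b) transfers lower bounds. For example, convex sets under the Gaussian require time $2^{\Omega(d)}$ under injections for small constant $\eps$, because they do in testable learning \cite{RV23}.

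\begin{corollary}[Sandwiching Suffices]\label{cor:sandwich}
Let $\D$ be the standard Gaussian on $\mathbb R^d$ or the uniform distribution on $\{\pm1\}^d$, with $d\ge2$. If $\C$ has sandwiching degree $\ell\ge1$ at error $\eps\rho/32$, then the guarantee of Theorem~\ref{thm:equiv}(a) holds with $R'=(d\ell)^{O(\ell)}\poly(1/(\eps\rho))$.
\end{corollary}

\begin{table}[ht]\centering
\begin{tabular}{llll}\toprule
\textbf{Concept class}&\textbf{Distribution}&\textbf{Time $R'$}&\textbf{Based on}\\\midrule
Halfspaces&Gaussian or cube&$d^{\widetilde O(1/\gamma^2)}$&\cite{DGJ10,GKK23}\\
Degree-2 PTFs&Gaussian or cube&$d^{\widetilde O(1/\gamma^9)}$&\cite{DKN10,CKK24}\\
Degree-$q$ PTFs, $q$ fixed&Gaussian&$d^{\poly(1/\gamma)}$&\cite{STW24}\\
Functions of $q$ halfspaces&Gaussian&$d^{\poly(q/\gamma)}$&\cite{KSV26}\\
Circuits of size $s$, depth $q$&cube&$d^{O(\log(s/\gamma))^{O(q)}}$&\cite{Bra10,Tal17}\\\bottomrule
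\end{tabular}
\caption{Agnostic learning under adaptive injections, with $\gamma=\eps\rho$. Each row combines Theorem~\ref{thm:equiv} or Corollary~\ref{cor:sandwich} with a known tester-learner or sandwiching bound. PTF stands for polynomial threshold function.}\label{table}
\end{table}

\paragraph{Proof Outline.}
A tester-learner distinguishes $P_0$ from every distribution whose labels correlate with a concept. Its rejection probability is a polynomial in the input distribution, and hence a smooth potential. We start from $P_0$ and gradually replace it by the residuals of the stream, diluted with randomly labeled samples. The first-order change caused by a point has one part that depends on the label and one that does not. The prediction controls the first part. For the second, the point takes the place of the worst of about $1/\rho$ clean samples, and we abstain if it is worse than all of them. The potential therefore stays low, and the tester's soundness bounds the regret. No convexity is needed, which is why the tester can be a black box.

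\subsection{VC Classes with an ERM Oracle}\label{sec:overview-oracle}

From now on $v\ge1$ is the VC dimension of $\C$, and $T\ge2v$. The next two results are proved in Section~\ref{sec:tie}.

\begin{theorem}[Realizable Oracle-Efficient Learning]\label{thm:realizable}
In the realizable setting there is a learner with $\E[M]=O(v\log^2T)$ and $\E[A]=O(v\log T)$. In each round it makes $O(\log T)$ ERM calls, each on $O(T)$ examples.
\end{theorem}

\begin{theorem}[Agnostic Oracle-Efficient Learning]\label{thm:agnostic}
In the agnostic setting there are learners with the following guarantees.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item $\E[M-\mathrm{OPT}]=O(\sqrt{vT})$ and $\E[A]=O(\sqrt{vT})$, with two ERM calls per round.
\item For any $\rho\in(0,1)$, $\E[\Reg]=O(\rho^{-1/4}\sqrt{vT})$ and $\E[A]\le\rho T$, in oracle time $\poly(T,1/\rho)$.
\end{enumerate}
\end{theorem}

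\paragraph{Proof Outline.}
We label a clean sample by coin flips and ask which label of $x_t$ permits the better fit. We predict that label, and we abstain on a tie. Ties are rare on clean points, whatever the adversary has done so far. In the realizable setting a wrong prediction lowers the localized discrepancy between the two halves of the sample. We do not know how many rounds were clean, so we try all sample sizes and use only those at which this discrepancy is small.

\subsection{Optimal Rates}

\begin{theorem}[Rates with Unlimited Computation]\label{thm:optimal}
Suppose $\D$ is known. In the realizable setting there is a learner with $M=O(v\log(T/v))$ and $\E[A]\le4v$. In the agnostic setting there is one with $\E[\Reg]=O(\sqrt{vT\log T})$ and $\E[A]\le1$. For some classes and distributions, every learner has $\E[M+A]=\Omega(v\log(T/v))$ in the first setting and $\E[M-\mathrm{OPT}+A]=\Omega(\sqrt{vT})$ in the second.
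\end{theorem}

\begin{remark}
Two gaps remain for oracle-efficient learners. The mistake bound of Theorem~\ref{thm:realizable} has an extra logarithm. For the stronger benchmark $\Reg$, balancing the two bounds in Theorem~\ref{thm:agnostic}(b) gives $O(v^{2/5}T^{3/5})$, which is worse than Theorem~\ref{thm:optimal}. We do not know whether either gap is necessary.
\end{remark}

\section{Residual Tester}\label{sec:residual}

\subsection{Correlation Testing Results}

\begin{definition}[Correlation Tester]
An $(m,\gamma)$-tester accepts or rejects $m$ labeled examples. Write $\psi(P)$ for the probability that it rejects $m$ i.i.d.\ examples from $P$. We require the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item (Soundness.) For every $P$, if $\E_P[yf(x)]\ge\gamma$ for some $f\in\C$, then $\psi(P)\ge3/4$.
\item (Completeness.) $\psi(P_0)\le1/4$.
\end{enumerate}
\end{definition}

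We give two constructions. The second is the Chow matching argument of \cite{CKK24}, with the labels in place of the reference classifier.

\begin{lemma}[Testers from Testable Learning]\label{lem:from-tl}
A tester-learner with excess error $\gamma/8$ and running time $R$ yields an $(m,\gamma)$-tester with $m=R+O(1/\gamma^2)$ and running time $O(R/\gamma^2)$.
\end{lemma}
\begin{proof}
Run the tester-learner and reject if it rejects. Otherwise estimate $\E_P[yh(x)]$ from $O(1/\gamma^2)$ further examples, so that the error is less than $3\gamma/8$ with probability $0.9$. Reject if the estimate is at least $3\gamma/8$.

Under $P_0$, the tester-learner accepts with probability $0.9$ and the true correlation is zero. Hence $\psi(P_0)\le0.2$. If some concept has correlation at least $\gamma$, then $\opt\le(1-\gamma)/2$. With probability $0.9$, the tester-learner then rejects or returns $h$ with correlation at least $3\gamma/4$. Hence $\psi(P)\ge0.8$.
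\end{proof}

\begin{lemma}[Chow Matching]\label{lem:chow}
Let $\phi(x)$ be the vector of monomials of degree at most $\ell$, with $\E_\D\|\phi\|_2^2\le K^2$. Suppose $\C$ has sandwiching degree $\ell$ at error $\gamma/8$, using coefficient vectors of Euclidean norm at most $B\ge1$. Then there is an $(m,\gamma)$-tester with $m=O(B^2K^2/\gamma^2)$ and running time $\poly(m,(d+1)^\ell)$.
\end{lemma}
\begin{proof}
Let $\hat\E$ be the average over the input, and $\hat\E_\D$ the average over $m$ fresh points from $\D$. Put $\eta=\gamma/(32B)$. Accept if and only if $\|\hat\E[y\phi]\|_2\le\eta$ and $\|\hat\E[\phi]-\hat\E_\D[\phi]\|_2\le\eta$.

\smallskip\noindent\textbf{Soundness.}
Fix $f$ with $\E_P[yf]\ge\gamma$. By Chebyshev's inequality, with probability at least $3/4$ we have $\hat\E[yf]\ge\gamma/2$ and $\|\hat\E_\D[\phi]-\E_\D[\phi]\|_2\le\eta$. On this event the tester rejects, because acceptance would imply
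\[
\hat\E[yf]\le\hat\E[y\pup]+\hat\E[\pup-\pdown]\le B\eta+\gamma/8+4B\eta<\gamma/2.
\]

\noindent\textbf{Completeness.}
Under $P_0$, both tested vectors have expected squared norm at most $2K^2/m$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Application to Sequential Prediction}

\begin{theorem}[From Testing to Prediction]\label{thm:main}
Let $\eps,\rho\in(0,1)$, and suppose $\C$ has an $(m,\eps\rho/4)$-tester. For $T=\lceil200m^2/\eps^3\rceil$, Algorithm~\ref{alg:residual} achieves $\E[\Reg]\le\eps T$ against every adversary. Given any history, it abstains in a clean round with probability at most $\rho$. It calls the tester $O(m^2/(\eps\rho)^2)$ times per round.
\end{theorem}

We may assume that the tester first permutes its input at random. Its rejection probability on a fixed input is then a symmetric function $F$ with values in $[0,1]$, and $\psi(P)=\int F\,dP^{\otimes m}$.

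For $r\in[-1,1]$, let $\langle x,r\rangle$ be the distribution of an example whose point is $x$ and whose label has mean $r$. In round $t$ the algorithm stores a distribution $Q_t$, which is an average of $k$ such entries. Define
\[
P_t=\Big(1-\frac tT\Big)P_0+\frac1T\sum_{s\le t}Q_s.
\]
The algorithm can sample from $P_t$. Let $G_t(x,y)$ be the probability that the tester rejects $(x,y)$ together with $m-1$ independent examples from $P_{t-1}$. Write
\[
G_t(x,y)=u_t(x)+y\,g_t(x),\qquad u_t(x)=\frac{G_t(x,1)+G_t(x,-1)}2,\qquad g_t(x)=\frac{G_t(x,1)-G_t(x,-1)}2.
\]

\begin{algo}[Prediction through Residual Testing]\label{alg:residual}
Set $k=\lfloor1/\rho\rfloor$, $N=\lceil(k+2)(36m/\eps)^2\rceil$ and $\delta_0=0$. In round $t$, do the following.
\begin{enumerate}[itemsep=1pt]
\item Draw $z_1,\dots,z_k\sim\D$. Separately for each of the points $x_t,z_1,\dots,z_k$ and each label, estimate $G_t$ by $N$ independent runs of the tester. Let $\hat u,\hat g$ be the resulting estimates of $u_t,g_t$. Let $j$ maximize $\hat u(z_j)$.
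\item If $\hat u(x_t)>\hat u(z_j)$, \textbf{abstain}. Set $Q_t=\frac1k\sum_i\langle z_i,0\rangle$ and $\delta_t=\delta_{t-1}$, and end the round.
\item Otherwise let $b_t=m\hat g(x_t)/(2k)$ and $w_t=6(\delta_{t-1})_+/\eps^2$, and set
\[
(p_t,\mu_t)=\begin{cases}(\sign b_t,\ \sign b_t)&\text{if }|b_t|\ge w_t,\\(0,\ b_t/w_t)&\text{if }|b_t|<w_t.\end{cases}
\]
\textbf{Predict} a random sign with mean $\mu_t$.
\item On seeing $y_t$, set
\[
Q_t=\frac1k\Big(\Big\langle x_t,\frac{y_t-p_t}2\Big\rangle+\sum_{i\ne j}\langle z_i,0\rangle\Big),\qquad
\delta_t=\delta_{t-1}+\frac{(p_t-y_t)\mu_t}T.
\]
\end{enumerate}
\end{algo}

Here $p_t$ is the forecast at which the test is localized, and $\delta_t$ measures how overconfident the forecasts have been.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of calls per round is $2(k+1)N$, as claimed.

\paragraph{Completeness.}
Given the history, in a clean round the $k+1$ numbers $\hat u(x_t),\hat u(z_1),\dots,\hat u(z_k)$ are i.i.d. The first is strictly the largest with probability at most $1/(k+1)\le\rho$.

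\paragraph{Soundness.}
Let $a_t=1$ if the algorithm predicts in round $t$. Otherwise let $a_t=0$, and set $p_t,\mu_t,b_t,w_t$ to zero. Step 3 ensures that
\begin{equation}\label{eq:choice}
p_t\mu_t=|p_t|\qquad\text{and}\qquad(y_t-p_t)(b_t-w_t\mu_t)\le0.
\end{equation}
Indeed, in the first case $b_t-w_t\mu_t=p_t(|b_t|-w_t)$ and $(y_t-p_t)p_t\le0$. In the second case $b_t-w_t\mu_t=0$.

\smallskip\noindent\emph{The change in the rejection probability.}
Let $\nu=Q_t-P_0$, a signed measure of total variation norm at most $2$. For $\lambda\in[0,1/T]$, the measure $P_{t-1}+\lambda\nu$ is a probability distribution, and it equals $P_t$ at $\lambda=1/T$. The function $\lambda\mapsto\psi(P_{t-1}+\lambda\nu)$ is a polynomial. By the symmetry of $F$, its derivative at zero is $m\int G_t\,d\nu$. For $m\geq2$ its second derivative is
\[
m(m-1)\int F\,d\big(\nu^{\otimes2}\otimes(P_{t-1}+\lambda\nu)^{\otimes(m-2)}\big)\le4m^2,
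\]
and for $m=1$ it is zero. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\psi(P_t)-\psi(P_{t-1})\le\frac mT\int G_t\,d\nu+\frac{2m^2}{T^2}.
\end{equation}
Put $\xi_t=\frac1k\sum_iu_t(z_i)-\E_\D[u_t]$. These are martingale differences with $|\xi_t|\le1$. By the definition of $Q_t$,
\[
\int G_t\,d\nu=\xi_t+\frac{a_t}k\Big(u_t(x_t)-u_t(z_j)+\frac{y_t-p_t}2\,g_t(x_t)\Big).
\]
Let $e_t$ be the largest error among the $k+1$ estimates $\hat u$ and the estimate $\hat g(x_t)$. Each is unbiased with variance at most $1/N$, so $\E[e_t]\le\sqrt{(k+2)/N}\le\eps/(36m)$. If $a_t=1$, then $\hat u(x_t)\le\hat u(z_j)$, and hence $u_t(x_t)-u_t(z_j)\le2e_t$. Replacing $g_t(x_t)$ by $\hat g(x_t)$ costs at most another $e_t$. Therefore \eqref{eq:taylor} becomes
\begin{equation}\label{eq:psi}
\psi(P_t)-\psi(P_{t-1})\le\frac{a_t(y_t-p_t)b_t}T+\frac mT(\xi_t+3e_t)+\frac{2m^2}{T^2}.
\end{equation}

\noindent\emph{The change in the overconfidence.}
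Let $\omega(\delta)=3\delta_+^2/\eps^2$. Its derivative is $(6/\eps^2)$-Lipschitz, and it equals $w_t$ at $\delta_{t-1}$ when $a_t=1$. Since $|\delta_t-\delta_{t-1}|\le2/T$,
\begin{equation}\label{eq:omega}
\omega(\delta_t)-\omega(\delta_{t-1})\le-\frac{a_t(y_t-p_t)w_t\mu_t}T+\frac{12}{\eps^2T^2}.
\end{equation}

\noindent\emph{The potential stays low.}
Add \eqref{eq:psi} and \eqref{eq:omega}. By \eqref{eq:choice}, their first terms have a nonpositive sum. Summing over $t$ and using $\psi(P_0)\le1/4$, we obtain
\[
\psi(P_T)+\omega(\delta_T)\le\frac14+\Xi,\qquad
\Xi=\frac mT\Big|\sum_t\xi_t\Big|+\frac{3m}T\sum_te_t+\frac{14m^2}{\eps^2T}.
\]
By the choice of $T$,
\[
\E[\Xi]\le\frac m{\sqrt T}+\frac\eps{12}+\frac{14\eps}{200}\le\frac\eps4.
\]
Thus $\Xi<1/2$ with probability at least $1-\eps/2$. On this event $\psi(P_T)<3/4$ and $\omega(\delta_T)<3/4$, and the latter gives $\delta_T<\eps/2$.

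\smallskip\noindent\emph{The regret.}
Soundness of the tester holds for every distribution, so it holds for the adaptively built $P_T$. On the event $\Xi<1/2$, every $f\in\C$ therefore satisfies
\[
\frac1{2kT}\sum_ta_t(y_t-p_t)f(x_t)=\E_{P_T}[yf(x)]<\frac{\eps\rho}4.
\]
Using $k\le1/\rho$ and $p_tf(x_t)\le|p_t|=p_t\mu_t$, we get
\[
\sum_ta_ty_tf(x_t)\le\sum_ta_tp_t\mu_t+\frac{\eps T}2=\sum_ta_ty_t\mu_t+T\delta_T+\frac{\eps T}2\le\sum_ta_ty_t\mu_t+\eps T.
\]
In round $t$, the learner errs with conditional probability $a_t(1-y_t\mu_t)/2$, and $f$ is charged $a_t(1-y_tf(x_t))/2$. Hence
\[
\E[\Reg]=\E\Big[\max_{f\in\C}\frac12\sum_ta_ty_t\big(f(x_t)-\mu_t\big)\Big].
\]
The maximum is at most $\eps T/2$ when $\Xi<1/2$, and it is always at most $T$. So $\E[\Reg]\le\eps T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(a) and Corollary~\ref{cor:sandwich}]
Restart Algorithm~\ref{alg:residual} every $T_0=\lceil200m^2/\eps^3\rceil$ rounds. The total regret is at most the sum of the regrets of the blocks, and an incomplete last block contributes at most $T_0$. For the theorem, take the tester of Lemma~\ref{lem:from-tl} with $\gamma=\eps\rho/4$.

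For the corollary, take the tester of Lemma~\ref{lem:chow}. Both distributions have $K\le(d\ell)^{O(\ell)}$. Sandwiching polynomials with expected gap at most $1$ have $L_1(\D)$ norm at most $2$. On the cube, their multilinear coefficients are therefore at most $2$ in absolute value. Under the Gaussian, their coefficients are at most $2(10d)^\ell$ in absolute value \cite[Appendix B.2]{CKK24}. So $B=d^{O(\ell)}$ in both cases.
\end{proof}

\subsection{The Converse}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(b)]
Given examples from $P$, we generate a \emph{candidate} as follows. Choose $t\in\{1,\dots,T\}$ uniformly, run the online learner on $t-1$ examples, and fix its coins and its draws from $\D$ for round $t$. This defines a function $h:\X\to\{\pm1,\bot\}$. Let $\beta(h)=\pr_P[h(x)=-y]$ and $\alpha(h)=\pr_P[h(x)=\bot]$.

An i.i.d.\ stream from $P$ can be regarded as entirely injected. Thus $\E[\beta(h)]=\E[M]/T\le\opt+\eps$. If $P$ has marginal $\D$, the stream can also be regarded as entirely clean, and then $\E[\alpha(h)]\le\eps$.

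Draw $J=\lceil2/\eps^2\rceil$ independent candidates. By Hoeffding's inequality, the averages of $\beta$ and $\alpha$ over the candidates exceed their means by at most $\eps$, except with probability $2e^{-4}$. With $O(\eps^{-2}\log J)$ further examples, compute estimates $\hat\beta,\hat\alpha$ that are accurate to $\eps$ for all candidates with probability $0.95$. Both events hold together with probability at least $0.9$, and we assume that they do. Reject if the average of $\hat\alpha$ exceeds $3\eps$. Otherwise output the candidate that minimizes $\hat\beta+\hat\alpha$, with $\bot$ replaced by $1$.

\smallskip\noindent\textbf{Soundness.}
The average of $\hat\beta$ is at most $\opt+3\eps$. If we accept, the chosen candidate has $\hat\beta+\hat\alpha\le\opt+6\eps$, so its error is at most $\opt+8\eps$.

\smallskip\noindent\textbf{Completeness.}
If the marginal is $\D$, the average of $\hat\alpha$ is at most $3\eps$, and we accept.
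\end{proof}

\section{Tie Tester}\label{sec:tie}

\subsection{Testing Result}

Let $L:\C\to\{0,1,2,\dots\}\cup\{\infty\}$ be a loss function that is finite somewhere. A \emph{trial of size $m$} at a point $x$ draws a fresh sample $H=((z_i,\sigma_i))_{i\le m}$ from $P_0$ and computes, for $y=\pm1$,
\[
e_y=\min\{L(f)+\err_H(f):f\in\C,\ f(x)=y\},\qquad\err_H(f)=\#\{i:f(z_i)\ne\sigma_i\}.
\]
The minimum of the empty set is $\infty$. The trial \emph{ties} if $e_1=e_{-1}$, and otherwise it \emph{votes} for the label with the smaller $e_y$. Let $\tau(x)$ be the probability of a tie.

In our applications $L$ either counts errors on past examples or requires consistency with them. Each $e_y$ then takes one ERM call, in which a constraint is imposed by giving its example a weight larger than the total weight of the non-constraint examples.

\begin{lemma}[Clean Points Rarely Tie]\label{lem:ties}
For every $L$, every $m\ge1$ and every $k\ge1$,
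\[
\E_\D[\tau]\le c\sqrt{v/m}\qquad\text{and}\qquad\E_\D[\min(1,(k\tau)^3)]\le3c^2vk^2/m.
\]
\end{lemma}
\begin{proof}
Add to $H$ an example $(x,\sigma)$ with a uniform label. Since all losses are integers, the minimum of $L+\err_H$ increases by some $I\in\{0,1\}$, and $I=1$ exactly when $e_{-\sigma}<e_\sigma$. Therefore $\tau(x)=\E[1-2I]$.

Now draw $m+1$ examples from $P_0$, and let $f^+$ minimize $L$ plus the number of errors on all of them. Let $I_i$ be the increase in the minimum when example $i$ is added to the other $m$. Evaluating the smaller problem at $f^+$ shows that $I_i=1$ whenever $f^+(z_i)\ne\sigma_i$. Hence $1-2I_i\le\sigma_if^+(z_i)$. For any measurable $U\subseteq\X$, exchangeability gives
\[
(m+1)\,\E_\D[\mathbf 1_U\tau]=\E\sum_{i:z_i\in U}(1-2I_i)\le\E\max_{f\in\C}\sum_{i:z_i\in U}\sigma_if(z_i)\le c\sqrt{v(m+1)\D(U)}.
\]
The last step applies Fact~\ref{fact:vc} conditionally on the points, followed by Jensen's inequality.

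The choice $U=\X$ proves the first claim. The choice $U=\{\tau>\theta\}$ gives $\D(\tau>\theta)\le c^2v/(m\theta^2)$. Therefore
\[
\E_\D[\min(1,(k\tau)^3)]=\int_0^1\D\big(\tau>s^{1/3}/k\big)\,ds\le\frac{c^2vk^2}m\int_0^1s^{-2/3}\,ds=\frac{3c^2vk^2}m.\qedhere
\]
\end{proof}

\subsection{Application to Realizable Prediction}

Let $V_t$ be the set of concepts that agree with all examples before round $t$. Let $L$ be zero on $V_t$ and infinite elsewhere. For a nonempty $V\subseteq\C$ define
\[
W_H(V)=\max_{f\in V}\err_H(f)-\min_{f\in V}\err_H(f).
\]
This is a localized discrepancy. To see this, take any $\hat f$, and split the points of $H$ into $S'$ and $S$ according to whether $\sigma_i=\hat f(z_i)$. The split is uniformly random, and $W_H(V)=\disc_{\hat f,V}(S,S')+\disc_{\hat f,V}(S',S)$. Computing $W_H(V_t)$ takes one more ERM call, with the labels of $H$ negated.

\begin{algo}[Prediction through Localized Ties]\label{alg:tie}
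Set $B=\lceil(2v+2)\log_2(3T)\rceil$. In round $t$, run three independent trials at $x_t$ for each size $m\in\{1,2,4,\dots\}$ with $m\le T$. Call a trial \emph{decisive} if it does not tie and $W_H(V_t)\le B$. \textbf{Predict} the vote of the first decisive trial. \textbf{Abstain} if there is none.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
There are $J=\lfloor\log_2T\rfloor+1$ sizes, so the bound on the oracle calls is immediate.

\paragraph{Soundness.}
For each size $m$, let $\Phi_m(V)=\E_H[\min(B,W_H(V))]\in[0,B]$. Condition on the history and on $(x_t,y_t)$. This fixes $V_t$ and the nonempty set $V_{t+1}\subseteq V_t$, while $H$ remains fresh. For every $H$ we have $W_H(V_{t+1})\le W_H(V_t)$.

Suppose a trial is decisive and votes for $-y_t$. Then every minimizer of $\err_H$ in $V_t$ is absent from $V_{t+1}$, so $W_H(V_{t+1})\le W_H(V_t)-1\le B-1$. It follows that a given trial of size $m$ is decisive and wrong with probability at most $\Phi_m(V_t)-\Phi_m(V_{t+1})$. Summing over trials and rounds gives $\E[M]\le3JB=O(v\log^2T)$.

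\paragraph{Completeness.}
We may generate the clean points in advance as an i.i.d.\ sequence $x^{(1)},x^{(2)},\dots$, independently of the samples used in all trials. Call a trial of size $m$ \emph{bad} if some $f,f'\in\C$ agree on $x^{(1)},\dots,x^{(m)}$ but disagree on more than $B$ of its points $z_1,\dots,z_m$.

Condition on the unordered pairs $\{x^{(i)},z_i\}$. By Fact~\ref{fact:vc}, there are at most $(3T)^{2v}$ pairs of sign patterns on these $2m$ points. For a given pair of patterns to witness badness, more than $B$ of the independent orderings must each come out one particular way. So a trial is bad with probability at most $(3T)^{2v}2^{-B}\le(3T)^{-2}$. There are at most $3T^2$ trials, and the expected number of bad ones is less than $1$.

Consider a clean round that follows $n\ge1$ earlier clean rounds, and let $m$ be the power of two in $(n/2,n]$. All concepts in $V_t$ agree on $x^{(1)},\dots,x^{(m)}$. Hence each trial of size $m$ that is not bad has $W_H(V_t)\le B$. An abstention therefore requires either a bad trial in this round or three ties at size $m$. Given the history, three ties have probability $\E_\D[\tau^3]\le6c^2v/n$, by Lemma~\ref{lem:ties} with $k=1$. Counting the first clean round separately,
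\[
\E[A]\le2+\sum_{n=1}^T\frac{6c^2v}n=O(v\log T).\qedhere
\]
\end{proof}

\subsection{Application to Agnostic Prediction}

\begin{proof}[Proof of Theorem~\ref{thm:agnostic}]
Both learners \emph{record} some of the rounds. Let $L_t(f)$ be the number of errors of $f$ in recorded rounds before round $t$. Trials use $L=L_t$ and a fixed size $m$. Put
\[
\Psi_t=\E_H\min_{f\in\C}\big(L_t(f)+\err_H(f)\big).
\]
As in the proof of Lemma~\ref{lem:ties}, recording round $t$ increases $\Psi_t$ by exactly the probability that a trial votes for $-y_t$. Also $\Psi_{T+1}\le\min_fL_{T+1}(f)+m/2$, and Fact~\ref{fact:vc} gives $\Psi_1\ge m/2-\frac c2\sqrt{vm}$. Hence
\begin{equation}\label{eq:range}
\Psi_{T+1}-\Psi_1\le\min_{f\in\C}L_{T+1}(f)+\frac c2\sqrt{vm}.
\end{equation}

\noindent\textbf{Part (a).}
Take $m=T$ and record every round. Run one trial, abstain if it ties, and otherwise follow its vote. The conditional probability of a mistake is $\Psi_{t+1}-\Psi_t$, so \eqref{eq:range} gives $\E[M-\mathrm{OPT}]\le\frac c2\sqrt{vT}$. Lemma~\ref{lem:ties} gives $\E[A]\le c\sqrt{vT}$.

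\smallskip\noindent\textbf{Part (b).}
We may assume $T\sqrt\rho\ge v$, since otherwise the regret bound exceeds $T$ and we can always guess. Set $k=\lceil(T\sqrt\rho/v)^{1/2}\rceil$ and $m=\lceil3c^2vk^2/\rho\rceil$. Run $k$ trials and abstain if at least three of them tie. Otherwise run one more trial, follow its vote or toss a coin if it ties, and record the round.

The probability of abstaining at $x$ is at most $\min(1,(k\tau(x))^3)$. By Lemma~\ref{lem:ties}, $\E[A]\le\rho T$.

Given that we predict, the probability of a mistake is $\Psi_{t+1}-\Psi_t+\tau/2$, where $\tau=\tau(x_t)$. We predict with probability $\pr[\mathrm{Bin}(k,\tau)\le2]$, and
\[
\tau\,\pr[\mathrm{Bin}(k,\tau)\le2]=\sum_{i=0}^2\frac{i+1}{k+1}\,\pr[\mathrm{Bin}(k+1,\tau)=i+1]\le\frac3k.
\]
With \eqref{eq:range}, this yields $\E[\Reg]\le\frac c2\sqrt{vm}+\frac{3T}{2k}=O(\rho^{-1/4}\sqrt{vT})$.
\end{proof}

\section{Optimal Rates without Efficiency}\label{sec:optimal}

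We again test how much the current point adds to a clean sample, but now we count sign patterns. Fix $\delta\in(0,1/2]$. Let $S$ be an i.i.d.\ sample from $\D$ whose size is $n$ with probability $\delta(1-\delta)^n$, for $n\ge0$. For a nonnegative bounded function $w$ on $\C$, define
\[
Z(w)=\E_S\sum_{b\in\C|_S}\sup\{w(f):f|_S=b\}.
\]
The functional $Z$ is monotone, subadditive and positively homogeneous, and $Z(w)\ge\sup w$. For a point $x$, let $Z^y=Z(w\cdot\mathbf 1\{f(x)=y\})$. Subadditivity gives $Z^1+Z^{-1}\ge Z(w)$.

\begin{lemma}\label{lem:count}
We have $Z(1)\le\delta^{-v}$. If $w\not\equiv0$ and $\theta>0$, then $\pr_{x\sim\D}[Z^1+Z^{-1}>(1+\theta)Z(w)]\le2\delta/\theta$.
\end{lemma}
\begin{proof}
With $a=(1-\delta)/\delta$ we have $\E\binom{|S|}i=a^i$. Fact~\ref{fact:vc} gives $Z(1)\le\sum_{i\le v}a^i\le(1+a)^v=\delta^{-v}$.

The sum $Z^1+Z^{-1}$ is the expression defining $Z(w)$, with $x$ appended to $S$. Shifting the geometric distribution by one gives $\E_x[Z^1+Z^{-1}]\le Z(w)/(1-\delta)\le(1+2\delta)Z(w)$. Now apply Markov's inequality to the nonnegative variable $Z^1+Z^{-1}-Z(w)$.
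\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Both learners start with $w\equiv1$. They abstain, leaving $w$ unchanged, when $Z^1+Z^{-1}>(1+\theta)Z(w)$ at $x_t$. By Lemma~\ref{lem:count}, $\E[A]\le2\delta T/\theta$.

\paragraph{Realizable setting.}
Take $\theta=1/2$ and $\delta=v/T$, so that $\E[A]\le4v$. When not abstaining, predict a label with the larger $Z^y$, and then set $w$ to zero on the concepts that erred. Each mistake multiplies $Z(w)$ by at most $3/4$. The value $Z(w)$ never increases, and it stays at least $1$. Hence $M\le v\ln(T/v)/\ln(4/3)$.

\paragraph{Agnostic setting.}
Take $\theta=1/T$ and $\delta=1/(2T^2)$, so that $\E[A]\le1$. Let $\eta=\sqrt{v\ln(1/\delta)/T}$. When not abstaining, predict $y$ with probability $Z^y/(Z^1+Z^{-1})$, and then multiply $w$ by $e^{-\eta}$ on the concepts that erred. Let $q_t$ be the probability of a mistake. The new value of $Z$ is at most
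\[
Z^{y_t}+e^{-\eta}Z^{-y_t}\le(1+\theta)\big(1-(1-e^{-\eta})q_t\big)Z(w).
\]
The final value is at least $e^{-\eta L^*}$, where $L^*$ is the least number of errors of a concept in the predicted rounds. Taking logarithms gives $(1-e^{-\eta})\sum_tq_t\le v\ln(1/\delta)+1+\eta L^*$. Since $1-e^{-\eta}\ge\eta-\eta^2/2$,
\[
\E[\Reg]\le\frac{v\ln(1/\delta)+1}\eta+\frac{\eta T}2=O(\sqrt{vT\log T}).
\]

\paragraph{Lower bounds.}
These are the standard bounds for streams without injections, because each abstention can be replaced by a guess. For the first, let $\D$ be uniform on $v$ copies of $[0,1]$, each with an independent uniform threshold. After $n$ points in a copy, the next point there falls in the interval of uncertainty with probability $2/(n+2)$. Given this, any guess is wrong with probability at least $1/4$. By Jensen's inequality, round $t$ contributes at least $1/(2(t/v+2))$, and the sum is $\Omega(v\log(T/v))$.

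For the second, let $\D$ be uniform on $v$ shattered points and use random labels. Any learner that always predicts makes $T/2$ mistakes in expectation, while $\E[\mathrm{OPT}]=T/2-\Omega(\sqrt{vT})$.
\end{proof}

\end{document}
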